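\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\fs}{\mathfrak s}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Nonnegative Scalar Curvature on Open Subsets of 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Chen showed that the interior of a domain with $b_2^+>0$, in a closed
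4-manifold with $b_2^+>1$ and a nonzero Seiberg--Witten invariant, has no
complete metric of uniformly positive scalar curvature. We extend this
obstruction to complete metrics of nonnegative scalar curvature whose conformal
Laplacian satisfies a Faber--Krahn inequality
$\lambda(\Omega)\ge c(1+|\Omega|)^{-p}$ with $p<4/5$. It applies to every
connected open subset that carries a nonzero class of nonnegative square. The
exponent and the homological hypothesis are both optimal. When the class has
positive square, we also exclude a class of thin, possibly collapsing, ends.

In particular, no complete metric of nonnegative scalar curvature on the
punctured K3 surface has positive Yamabe constant, and none has bounded geometry
and linear volume growth.
\end{abstract}

\maketitle

\section{Introduction}

A closed 4-manifold with $b_2^+>1$ and a nonzero Seiberg--Witten invariant has
no metric of positive scalar curvature (PSC) \cite{Witten}. We study how much of
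this obstruction passes to complete metrics on its open subsets. The basic
example is the punctured K3 surface.

Most of what is known concerns uniformly positive scalar curvature (UPSC), that
is, $R\ge c>0$. Chodosh, M\'aximo and Mukherjee \cite{CMM} found a smooth
structure on the punctured K3 surface with no complete UPSC metric. Kumar and
Zhang, in work described in \cite[Section 1]{Chen}, excluded such metrics on
punctured closed spin 4-manifolds with nonzero $\hat A$-genus. Chen proved the
following. Throughout, a \emph{domain} is a compact smooth codimension-zero
submanifold.

\begin{theorem}[{\cite[Theorem 1.2]{Chen}}]\label{thm:Chen}
Let $M$ be a closed connected oriented 4-manifold with $b_2^+(M)>1$ and a
nonzero Seiberg--Witten invariant. The interior of a connected domain in $M$
with $b_2^+>0$ has no complete UPSC metric.
\end{theorem}

By a theorem of Wang and Zhu \cite{WZ}, uniform positivity can be relaxed here
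to $R>0$ and $\liminf r^2R>3/4$, where $r$ is the distance from a point. Without
such a pointwise bound, Kato \cite{Kato} obtained a Seiberg--Witten obstruction
for PSC metrics that have quasi-cylindrical ends and carry a suitable $L^2$
harmonic form. For periodic ends see also \cite{Lin}.

We assume only $R\ge0$, and replace the pointwise bound by conditions on the
large-scale geometry. We also allow more ambient manifolds. Call a closed
connected oriented smooth 4-manifold $M$ \emph{admissible} if one of the
following holds:
\begin{enumerate}[label=(\alph*)]
\item $b_2^+(M)>1$ and some Seiberg--Witten invariant of $M$ is nonzero;
\item $b_2^+(M)>1$ and some Bauer--Furuta invariant \cite{BF} of $M$ is nonzero;
\item $M$ is symplectic and is not a rational or ruled surface, or a blowup of
one.
\end{enumerate}
Class (b) contains $K3\#K3\#\CPb$ \cite{Bauer}, and class (c) contains the
Dolgachev and Barlow surfaces. For an open set $X\subset M$ put
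\[
V(X)=\operatorname{im}\bigl(H^2_c(X;\R)\to H^2(M;\R)\bigr),
\]
and for a domain $K$ put $V(K)=V(\Int K)$. These spaces carry the intersection
form of $M$.

On a Riemannian 4-manifold $(X,g)$ we write
\[
L=-\Delta+\tfrac16R,\qquad
Q_g(\varphi)=\int_X\bigl(|\nabla\varphi|^2+\tfrac16R\varphi^2\bigr),\qquad
\lambda(\Omega)=\inf_{0\ne\varphi\in C_c^\infty(\Omega)}
\frac{Q_g(\varphi)}{\|\varphi\|_2^2}.
\]
Here $\Omega\Subset X$ is a nonempty open set, and $|\Omega|$ denotes its
volume.

\begin{definition}
The metric $g$ is \emph{thick} if for every $A>0$ there is $\lambda_A>0$ such
that
\[
\lambda(\Omega)\ge\min\{\lambda_A,\;A|\Omega|^{-4/5}\}
\qquad\text{for all }\Omega\Subset X.
\]
\end{definition}

In particular $g$ is thick if, for some $c>0$ and $0\le p<4/5$,
\begin{equation}\label{eq:FK}
\lambda(\Omega)\ge c\,(1+|\Omega|)^{-p}\qquad\text{for all }\Omega\Subset X.
\end{equation}
UPSC metrics satisfy \eqref{eq:FK} with $p=0$. A thick metric may also be
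scalar-flat, as Euclidean space is.

\begin{theorem}\label{thm:thick}
Let $M$ be admissible and let $X\subsetneq M$ be a connected open set. If $X$
has a complete thick metric with $R\ge0$, then $V(X)$ is negative definite.
\end{theorem}

This contains Theorem \ref{thm:Chen}, and it is optimal in two respects (see
Examples \ref{ex:exponent} and \ref{ex:negative}). It becomes false if thickness
is replaced by \eqref{eq:FK} with $p=4/5$, and negative definite spaces $V(X)$
of every dimension do occur. The main step of the proof is a deformation result
that involves no gauge theory.

\begin{proposition}\label{prop:deformation}
Let $X$ be a connected oriented noncompact 4-manifold with a complete thick
metric satisfying $R\ge0$. Then every compact subset of $X$ lies in the interior
of a domain that admits a PSC metric which is a product near the boundary.
\end{proposition}

An end such as $T^3\times[0,\infty)$ has no separating PSC hypersurface, so it
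cannot be treated in this way. Our second theorem covers such ends.

\begin{definition}\label{def:neck}
Let $K$ be a domain, and let $C\cong Y\times[0,1]$ be a collar of
$\partial K=Y\times\{1\}$ in $K$. We call $C$ a \emph{$\Lambda$-neck} for $g$ if
there are a metric $\gamma$ on $Y$ and a metric $\hat g$ on $C$ conformal to $g$
such that
\begin{enumerate}[label=(\roman*)]
\item $\Lambda^{-1}(\gamma+dt^2)\le\hat g\le\Lambda(\gamma+dt^2)$;
\item every exact 2-form $F$ on $(Y,\gamma)$ has a primitive of $L^2$ norm at
most $\Lambda\|F\|_2$.
\end{enumerate}
We say that $(X,g)$ has \emph{regular necks} if, for some $\Lambda$, there is an
exhaustion of $X$ by domains $K_0\subset K_1\subset\cdots$ with $\Lambda$-necks
$C_j\subset K_j\setminus\Int K_{j-1}$ satisfying the following growth condition.
The volume of $\gamma_j$, the supremum norm of its curvature, and the $C^2$ norm
of $\hat g_j$ with respect to $\gamma_j+dt^2$ are all at most $e^{o(j)}$.
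\end{definition}

This property depends only on the conformal class of $g$ near infinity. The
cross-sections may be disconnected, may vary with $j$, and may collapse. For
instance, flat tori of bounded diameter satisfy (ii) uniformly.

\begin{theorem}\label{thm:necks}
Let $M$ be admissible and let $X\subsetneq M$ be a connected open set such that
$V(X)$ contains a class of positive square. Every metric on $X$ with regular
necks and $R\ge0$ is Ricci-flat and has finite volume. In particular, no such
metric is complete.
\end{theorem}

The incomplete case occurs: remove a point from a Ricci-flat K3 surface.
Together, the two theorems give the following.

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:necks}, for example an admissible manifold
with finitely many points removed. No complete metric $g$ on $X$ with $R\ge0$
has any of the following properties.
\begin{enumerate}
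\item The spectrum of the conformal Laplacian has a positive lower bound.
\item The Yamabe constant
$\inf_{0\ne\varphi\in C_c^\infty(X)}6Q_g(\varphi)/\|\varphi\|_4^2$ is positive.
\item For some $c>0$ and $q\in(3/5,1]$, every domain $K$ satisfies
$|\partial K|\ge c\min\{|K|,|K|^q\}$.
\item $g$ has bounded geometry and $\liminf_{r\to\infty}|B_r(o)|/r<\infty$ for
some point $o$.
\item Outside a domain, $X$ is $Y\times[1,\infty)$ with $Y$ closed, and $g$ is
uniformly equivalent to $r^{2a}\gamma+dr^2$ for some $a\in\R$. If $a\le1/2$, we
also require the first two derivatives of $g$, measured with $\gamma+dr^2$, to
grow at most polynomially in $r$.
\end{enumerate}
\end{corollary}

Here bounded geometry means that the injectivity radius is positive and that the
curvature and each of its covariant derivatives are bounded.

One would like to remove the conditions at infinity altogether.

\begin{question}
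Let $X$ be as in Theorem \ref{thm:necks}. Is it true that $X$ has no complete
metric with $R\ge0$?
\end{question}

We do not settle this, even for the punctured K3 surface. A counterexample could
neither be thick nor have regular necks. The typical geometry that our methods
miss has cross-sections containing circle bundles of nonzero Euler number with
very short fibers. On these, condition (ii) fails.

Section \ref{sec:deformation} proves Proposition \ref{prop:deformation}. Section
\ref{sec:SW} recalls an inequality of LeBrun, which takes the place of the
monopoles on cylindrical manifolds used in \cite{Chen}, and then proves Theorems
\ref{thm:thick} and \ref{thm:necks}. Section \ref{sec:examples} contains the
examples and the proof of Corollary \ref{cor:main}.

\section{PSC deformation}\label{sec:deformation}

We use Gromov's $\mu$-bubbles \cite{Gromov} through the following criterion.

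\begin{lemma}[Wang--Zhu]\label{lem:WZ}
Let $(D_2,g)$ be a compact oriented 4-manifold with boundary and with $R>0$, and
let $D_0\subset\Int D_2$ be a domain. Suppose that
$h\in C^\infty(\Int D_2\setminus D_0)$ tends to $+\infty$ at $\partial D_0$,
tends to $-\infty$ at $\partial D_2$, and satisfies
\[
R+\tfrac43h^2-2|\nabla h|>0.
\]
Then some domain $K$ with $D_0\subset K\subset\Int D_2$ admits a PSC metric that
is a product near $\partial K$.
\end{lemma}

The boundary of $K$ is a minimizing $\mu$-bubble for $h$, which exists by
\cite[Proposition 2.1]{Zhu} or \cite[Proposition 12]{CL}. The metric on $K$ is
provided by \cite[Proposition 3.2 and Corollary 3.5]{WZ}.

We apply the lemma after a conformal change by a power of a supersolution of
$L$. Conformal changes by Green's functions \cite{LM} and weighted $\mu$-bubbles
\cite{CL} are familiar tools. The point here is to make the supersolution strict
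on its own superlevel sets. The level set estimate in the next proof is a
standard way of passing from a Faber--Krahn inequality to a bound on the Green's
function; compare \cite{Carron}.

For the rest of this section $(X,g)$ is as in Proposition
\ref{prop:deformation}. Fix a smooth function $\mu>0$ on $X$ with
$\|\mu\|_1\le1$ and $\|\mu\|_2\le1$.

\begin{lemma}\label{lem:super}
For every $B>0$ there is $\tau_0>0$ with the following property. For every
$\tau\in(0,\tau_0]$ and every connected domain $D\subset X$ there is
$u\in C^\infty(D)$, positive in $\Int D$ and zero on $\partial D$, such that
\[
Lu\ge\mu\ \text{ on }D,\qquad Lu\ge\mu+B\tau^4u\ \text{ on }\{u\ge\tau\}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(40B)$. Choose $A$ with $(64/A)^5=\varepsilon$, and then
$s_0>0$ with $4s_0^4/\lambda_A\le\varepsilon$. Let $\tau\le s_0$ and
$\kappa=B\tau^4$. Let $f$ be a smooth nondecreasing function with $f(s)=0$ for
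$s\le\tau/2$, with $f(s)=s$ for $s\ge\tau$, and with $f(s)\le s$ for $s\ge0$.

Since $R\ge0$, the Dirichlet problem for $L$ on $D$ is uniquely solvable and the
maximum principle holds. Let $v\ge0$ solve $Lv=\psi$ with $v|_{\partial D}=0$,
where $\psi\ge0$ is smooth and $\|\psi\|_1,\|\psi\|_2\le2$. We claim that for
$\tau$ small, independently of $D$ and $\psi$,
\begin{equation}\label{eq:claim}
\kappa\|f(v)\|_1\le1,\qquad\kappa\|f(v)\|_2\le1.
\end{equation}

Let $m(s)=|\{v>s\}|$. The function $w=\min\{(v-s)_+,s\}$ satisfies
$0\le w\le v$. Using $R\ge0$ we get
\[
\lambda(\{v>s\})\,s^2m(2s)\le Q_g(w)\le\int_D\psi w\le2s
\]
whenever $m(s)>0$. Replacing $s$ by $s/2$ and using thickness gives, for all
$s>0$,
\[
m(s)\le\frac4s\max\Bigl\{\frac1{\lambda_A},\,\frac{m(s/2)^{4/5}}A\Bigr\}.
\]
The number $S=\sup_{0<s\le s_0}s^5m(s)$ is finite because $D$ is compact. The
last inequality gives $S\le\max\{\varepsilon,64S^{4/5}/A\}$, so
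$S\le\varepsilon$. That is,
\begin{equation}\label{eq:level}
m(s)\le\varepsilon s^{-5}\qquad(0<s\le s_0).
\end{equation}

By \eqref{eq:level} and thickness, $\lambda(\{v>s_0\})$ is bounded below by a
constant $\lambda_*>0$. Testing the equation with $(v-s_0)_+$ gives
$\|(v-s_0)_+\|_2\le2/\lambda_*$. Hence the $L^1$ and $L^2$ norms of $v$ on
$\{v>s_0\}$ are at most a constant $C$ independent of $\tau$, $D$ and $\psi$.
Also, by \eqref{eq:level},
\[
\int_{\{\tau/2<v\le s_0\}}v
\le\frac\tau2\,m\Bigl(\frac\tau2\Bigr)+\int_{\tau/2}^{s_0}m(s)\,ds
\le20\varepsilon\tau^{-4}=\frac1{2\kappa}.
\]
Therefore $\kappa\|f(v)\|_1\le\frac12+C\kappa$ and
$\kappa\|f(v)\|_2\le(s_0\kappa/2)^{1/2}+C\kappa$. This proves \eqref{eq:claim}
for small $\tau$.

Now put $u_0=0$ and solve $Lu_{i+1}=\mu+\kappa f(u_i)$ with zero boundary
values. By \eqref{eq:claim} and induction, the right-hand sides have $L^1$ and
$L^2$ norms at most $2$. So $(u_i)$ is bounded in $H^2(D)$, and it is increasing
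by the maximum principle. Its limit $u$ solves $Lu=\mu+\kappa f(u)$. It is
smooth by elliptic regularity and has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deformation}]
By completeness there is a smooth proper function $\rho\colon X\to[0,\infty)$
with $|\nabla\rho|\le1$ \cite{GW}. Choose a regular value $r_0$ such that
$\{\rho<r_0\}$ is nonempty and contains the given compact set.

\emph{Step 1: choice of the constants.} Let $D_1$ be a connected domain whose
interior contains $\{\rho\le r_0+1\}$. Solve $Lv_1=\mu$ on $D_1$ with zero
boundary values, and let $s_1>0$ be the minimum of $v_1$ on
$\{\rho\le r_0+1\}$. Apply Lemma \ref{lem:super} with $B=50\cdot160^2/s_1^4$,
and fix $\tau\le\tau_0$ so small that
\[
\delta:=160\tau^2/s_1^2\le1.
\]
Then $B\tau^4=50\delta^2$. Choose smooth functions of one variable as follows.
\begin{itemize}
\item $N\colon[r_0,\infty)\to[0,\infty)$ is unbounded, with $N(r_0)=0$,
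$N(r_0+1)=\frac14$ and $0<N'\le\frac12$. On $[r_0+1,\infty)$ it satisfies
$N'\le\delta^2/4$. Define $r_1$ by $N(r_1)=10/\delta$.
\item $b\colon[r_0,r_2)\to[0,\infty)$ vanishes on $[r_0,r_1]$, tends to $\infty$
at $r_2$, and satisfies $0\le b'\le(\delta+b)^2/10$. Here $r_2$ is any regular
value of $\rho$ greater than $r_1+10/\delta$.
\item $k\colon(0,\infty)\to(0,1]$ equals $1$ on $[s_1,\infty)$, and satisfies
$k(s)\le4s^2/s_1^2$ and $0\le sk'(s)\le2k(s)$.
\item $\eta\colon(0,\infty)\to\R$ satisfies $\eta(s)=s-\delta$ for $s\le\delta$,
$\eta(s)=s$ for $s\ge2\delta$, and $0\le\eta'\le3$.
\end{itemize}

Let $D$ be a connected domain whose interior contains $D_1\cup\{\rho\le r_2\}$,
and let $u$ be given by Lemma \ref{lem:super}. By the maximum principle,
$u\ge v_1\ge s_1$ on $\{\rho\le r_0+1\}$. On $\{r_0<\rho<r_2\}$ define
\[
z=\frac{k(u)}{N(\rho)},\qquad h=\eta(z)-b(\rho),\qquad
x=\nabla\log u,\qquad W=\frac{Lu-\mu}{u}\ge0.
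\]
Then $h\to+\infty$ as $\rho\to r_0$, and $h\to-\infty$ as $\rho\to r_2$.

\emph{Step 2: the pointwise estimate.} We show that
\begin{equation}\label{eq:pointwise}
I:=2\bigl|\nabla h-\tfrac23hx\bigr|\le\tfrac43h^2+\tfrac43|x|^2+4W.
\end{equation}
Where $\rho\le r_0+1$ we have $h=1/N(\rho)$, so $2|\nabla h|\le h^2$. Hence
$I\le h^2+\frac43h|x|\le\frac43h^2+\frac43|x|^2$ there.

Where $\rho\ge r_0+1$ we have $z\le4k(u)\le4$ and
\[
\nabla z=\vartheta zx+e,\qquad 0\le\vartheta\le2,\qquad|e|\le\delta^2z.
\]
If moreover $z>\delta/10$, then $N(\rho)<10/\delta$, so $b(\rho)$ vanishes
nearby. In that case also $\delta/10<16u^2/s_1^2$, so $u>\tau$ and
$4W\ge200\delta^2$. There are three cases.

If $z\ge2\delta$, then $h=z$. Since $|\vartheta-\frac23|\le\frac43$,
\[
I\le\tfrac83h|x|+8\delta^2\le\tfrac43h^2+\tfrac43|x|^2+4W.
\]

If $\delta/10<z<2\delta$, then $|h|\le2\delta$ and
$|\nabla h|\le12\delta|x|+6\delta^2$. Hence
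\[
I\le28\delta|x|+12\delta^2\le\tfrac43|x|^2+159\delta^2\le\tfrac43|x|^2+4W.
\]

If $z\le\delta/10$, then $h=z-\delta-b$. So $|h|\ge\frac9{10}(\delta+b)$ and
$z\le|h|/9$. Also $|e|+b'\le(\delta+b)^2/5\le h^2/4$. Hence
\[
I\le\tfrac{16}9|h||x|+\tfrac12h^2
\le\tfrac43|x|^2+\bigl(\tfrac{16}{27}+\tfrac12\bigr)h^2
\le\tfrac43|x|^2+\tfrac43h^2.
\]
This proves \eqref{eq:pointwise}.

\emph{Step 3: the conformal change.} On $D_2=\{\rho\le r_2\}$ put
$\tilde g=u^{4/3}g$, and let $\tilde h=u^{-2/3}h$. Then
\[
u^{4/3}R_{\tilde g}=R-6u^{-2/3}\Delta u^{2/3}
=\tfrac13R+4\,\frac{Lu}u+\tfrac43|x|^2>4W+\tfrac43|x|^2\ge0.
\]
Since $u^{4/3}|\nabla\tilde h|_{\tilde g}=|\nabla h-\frac23hx|$, estimate
\eqref{eq:pointwise} gives
\[
u^{4/3}\Bigl(R_{\tilde g}+\tfrac43\tilde h^2-2|\nabla\tilde h|_{\tilde g}\Bigr)
>4W+\tfrac43|x|^2+\tfrac43h^2-I\ge0.
\]
The function $u$ is bounded above and below by positive constants on $D_2$, so
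$\tilde h$ has the same boundary limits as $h$. Lemma \ref{lem:WZ}, with
$D_0=\{\rho\le r_0\}$, finishes the proof.
\end{proof}

\section{Seiberg--Witten obstructions}\label{sec:SW}

\subsection{LeBrun's inequality}

Let $\omega\not\equiv0$ be a self-dual harmonic 2-form on a closed oriented
Riemannian 4-manifold $M$, and let $\fs$ be a $Spin^c$ structure. LeBrun
\cite[Section 2]{LeBrun} proved that if the perturbed Seiberg--Witten equations
\begin{equation}\label{eq:SW}
D_A\Phi=0,\qquad-iF_A^+=\sigma(\Phi)-t\omega
\end{equation}
have a solution for every large $t$, then
\begin{equation}\label{eq:LeBrun}
\int_MR\,|\omega|\le4\sqrt2\,\pi\,c_1(\fs)\cdot[\omega].
\end{equation}
We use gauge theory only through the following consequence.

\begin{lemma}\label{lem:LeBrun}
Let $g$ be any metric on an admissible manifold $M$, and let $\omega$ be a
self-dual harmonic 2-form. Then $\int_MR|\omega|\le0$. Moreover
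$|\omega|^{1/2}\in H^1(M)$ and $Q_g(|\omega|^{1/2})\le0$.
\end{lemma}

\begin{proof}
Assume $\omega\not\equiv0$. In cases (a) and (b), let $\fs$ have nonzero
invariant. The equations then have a solution for every metric and every
perturbation. In case (b) this holds because the perturbed monopole map
represents the Bauer--Furuta class, and a monopole map without zeros represents
zero; compare \cite{IL}. Apply \eqref{eq:LeBrun} to whichever of $\pm\omega$
pairs nonpositively with $c_1(\fs)$.

By Taubes \cite{Taubes}, case (c) reduces to (a) when $b_2^+>1$. So let
$b_2^+=1$, and let $\mathcal C$ be the component of the positive cone that
contains the symplectic class. We may assume $[\omega]\in\mathcal C$. Write
$M=M_0\#n\CPb$ with $(M_0,\omega_0)$ minimal, and let $E_1,\dots,E_n$ be the
exceptional classes. By Liu \cite{Liu}, $c_1(M_0)^2\ge0$ and
$c_1(M_0)\cdot[\omega_0]\le0$. Thus $-c_1(M_0)\in\overline{\mathcal C}$, and so
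$c_1(M_0)\cdot[\omega]\le0$.

By \cite{Taubes}, the $Spin^c$ structure with $c_1=c_1(M)=c_1(M_0)-\sum E_i$ has
nonzero invariant in the chamber of \eqref{eq:SW} for large $t$; see also
\cite[Theorem 1 and Corollary 1]{LeBrun}. Each reflection $E_i\mapsto-E_i$ is
induced by a diffeomorphism and preserves $\mathcal C$. So \eqref{eq:LeBrun}
holds for every class $c_1(M_0)+\sum\pm E_i$. A suitable choice of signs makes
its right-hand side nonpositive.

For the second statement, apply the first to the metric $e^{2f}g$, for which
$\omega$ is still self-dual and harmonic. After integration by parts this gives
\[
\int_M\Bigl(\tfrac16R|\omega|+\langle\nabla f,\nabla|\omega|\rangle
-|\nabla f|^2|\omega|\Bigr)\le0.
\]
By approximation the same holds for Lipschitz $f$. Taking
$f=\frac12\log(|\omega|+\varepsilon)$ gives
\[
\int_M\Bigl(\tfrac16R|\omega|
+\bigl|\nabla(|\omega|+\varepsilon)^{1/2}\bigr|^2\Bigr)\le0.
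\]
Now let $\varepsilon\to0$.
\end{proof}

\subsection{Harmonic forms on manifolds with necks}

The next lemma is a hole-filling estimate. Recall that the $L^2$ norm of a
2-form is conformally invariant in dimension 4.

\begin{lemma}\label{lem:decay}
Let $(M,g)$ be a closed oriented 4-manifold. Let $K_0\subset\dots\subset K_n$ be
domains with $V(K_0)=V(K_n)$ and with $\Lambda$-necks
$C_j\subset K_j\setminus\Int K_{j-1}$ for $1\le j\le n$. Let $\alpha$ be a
closed 2-form supported in $\Int K_0$ with $\int\alpha\wedge\alpha=1$. Then
there is a self-dual harmonic 2-form $\omega$ with
\[
\int_M\omega\wedge\alpha\ge1,\qquad\|\omega\|_2\le\|\alpha\|_2,\qquad
\int_{M\setminus K_j}|\omega|^2\le\theta^j\|\alpha\|_2^2\quad(0\le j\le n),
\]
where $\theta<1$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Let $V=V(K_0)$, and let $V_0\subset V$ be the radical of the intersection form
on $V$. Let $\xi$ minimize the $L^2$ norm among closed 2-forms with class in
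$[\alpha]+V_0$. By Hodge theory $\xi$ exists and is harmonic. Put
$\omega=\frac12(\xi+*\xi)$. Then $|\omega|\le|\xi|$ and
$\|\xi\|_2\le\|\alpha\|_2$.

We have $\int\xi\wedge\alpha=\int\xi\wedge\xi=1$. Minimality gives
$\langle\xi,\alpha\rangle_{L^2}=\|\xi\|_2^2\ge1$. Hence
$\int\omega\wedge\alpha\ge1$.

Since $[\xi]\in V(K_0)$, the form $\xi$ is exact on each neck
$C_j=Y\times[0,1]$. Write $\xi=F_t+dt\wedge G_t$ there, and take norms in the
product metric. Choose $t_0$ with $\|F_{t_0}\|_{L^2(Y)}\le\|\xi\|_{L^2(C_j)}$,
and let $\beta_0$ be a primitive of $F_{t_0}$ as in Definition
\ref{def:neck}(ii). Then $\beta=\beta_0+\int_{t_0}^tG_s\,ds$ satisfies
\[
d\beta=\xi,\qquad\|\beta\|_{L^2(C_j)}\le(\Lambda+1)\|\xi\|_{L^2(C_j)}.
\]

Fix a cutoff $\chi(t)$ equal to $1$ near $0$ and to $0$ near $1$. Define $\xi_j$
to be $\xi$ on $K_j\setminus C_j$, to be $d(\chi\beta)$ on $C_j$, and to be $0$
elsewhere. This form is closed and supported in $\Int K_j$, so $[\xi_j]\in V$.
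It agrees with $\xi$ on $K_0$, so $[\xi_j]-[\xi]$ pairs trivially with $V$ and
lies in $V_0$. Thus $\xi_j$ is a competitor for $\xi$. With
$\mathcal E_j=\int_{M\setminus K_j}|\xi|^2$, minimality and Definition
\ref{def:neck}(i) give
\[
\mathcal E_j\le\int_{C_j}|\xi_j|^2\le P\int_{C_j}|\xi|^2
\le P(\mathcal E_{j-1}-\mathcal E_j),
\]
where $P$ depends only on $\Lambda$. The lemma follows with $\theta=P/(1+P)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thick}}

For classes of positive square and $M$ as in (a), the next proposition is due to
Chen \cite{Chen}. Its second half extends the theorem of Fintushel and Stern
\cite{FS} on essential spheres of square zero.

\begin{proposition}\label{prop:compact}
Let $M$ be admissible, and let $K\subsetneq M$ be a domain with a PSC metric
that is a product near $\Sigma=\partial K$. Then $V(K)$ is negative definite.
\end{proposition}

\begin{proof}
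Extend the metric over $Z=M\setminus\Int K$ so that it is a product near
$\Sigma$. For an integer $T\ge1$, insert the cylinder $\Sigma\times[0,T]$
between $K$ and $Z$. Below, $c$ and $C$ denote positive constants independent of
$T$. We have $R\ge c$ on $K_T=K\cup(\Sigma\times[0,T])$. By Lemma
\ref{lem:LeBrun}, every self-dual harmonic form therefore satisfies
\begin{equation}\label{eq:cap}
\int_{K_T}|\omega|\le C\|\omega\|_{L^2(Z)}.
\end{equation}

Suppose that some closed form $\alpha$ supported in $\Int K$ has
$\int\alpha\wedge\alpha=1$. Apply Lemma \ref{lem:decay}, with the unit segments
of the cylinder as necks. Together with \eqref{eq:cap} it gives
\[
1\le\int\omega\wedge\alpha\le C\int_K|\omega|\le C\theta^{T/2}.
\]
This fails for large $T$. So $V(K)$ is negative semidefinite.

If it is not definite, its radical contains a class $v\ne0$. A lift of $v$ to
$H^2(K,\Sigma)$ pairs trivially with $H^2(K,\Sigma)$. By duality it maps to zero
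in $H^2(K)$, so it is the coboundary of the class of a closed 1-form $\beta$ on
$\Sigma$. Hence $v$ is represented by a form
\[
\alpha_T=T^{-1}\chi(t/T)\,dt\wedge\beta
\]
supported in the cylinder, where $\chi$ is a fixed bump function on $(0,1)$.

Since $v\neq0$, there is a closed 2-form $\zeta$ on $M$ with $v\cdot[\zeta]=1$.
We may take $\zeta$ to be pulled back from $\Sigma$ near $\Sigma$, and extend it
in the same way over the cylinder. Then $\|\zeta\|_2^2\le CT$. So the harmonic
representative $\xi$ of $v$ has $\|\xi\|_2^2\ge c/T$. As $v^2=0$, its self-dual
part $\omega$ satisfies $\|\omega\|_2^2=\frac12\|\xi\|_2^2\ge c/T$. On the other
hand, by \eqref{eq:cap},
\[
\|\omega\|_2^2=\int\omega\wedge\xi=\int\omega\wedge\alpha_T
\le\frac CT\int_{K_T}|\omega|\le\frac CT\|\omega\|_2.
\]
Thus $c/T\le C/T^2$, which fails for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
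The space $V(X)$ is spanned by the classes of finitely many closed forms with
compact support in $X$. Proposition \ref{prop:deformation} gives a domain
$K\subset X$ whose interior contains their supports, and which has a PSC metric
that is a product near the boundary. Then $V(X)=V(K)$, and Proposition
\ref{prop:compact} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:necks}}

Fix a closed 2-form $\alpha$ with compact support in $X$ and
$\int\alpha\wedge\alpha=1$. The next lemma makes no assumption on the sign of
$R$.

\begin{lemma}\label{lem:null}
If $g$ has regular necks, there are $c>0$ and compactly supported functions
$\psi_n\ge0$ in $H^1(X)$ such that
\[
\limsup_{n\to\infty}Q_g(\psi_n)\le0,\qquad
\int_X\psi_n^4\le\|\alpha\|_2^2,\qquad
\int_{\supp\alpha}\psi_n^2\ge c.
\]
\end{lemma}

\begin{proof}
After discarding finitely many domains of the exhaustion, we may assume that
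$\supp\alpha\subset\Int K_0$ and $V(K_0)=V(X)$.

For integers $n,T\ge1$ we build a metric $g'$ on $M$. On $K_n$, start with a
metric conformal to $g$ that equals $\hat g_n$ on $C_n=Y_n\times[0,1]$. On
$Y_n\times[\frac23,1]$, use a fixed cutoff to interpolate linearly from
$\hat g_n$ to $\gamma_n+dt^2$. Attach the product cylinder over $(Y_n,\gamma_n)$
of length $T$, and call its unit segments $C_{n+1},\dots,C_{n+T}$. Finally
attach $Z_n=M\setminus\Int K_n$, with a metric that is independent of $T$ and
equals $\gamma_n+dt^2$ near the boundary.

All of $C_1,\dots,C_{n+T}$ are $\Lambda$-necks for $g'$, and $\|\alpha\|_2$ is
the same for $g'$ as for $g$. Let $\omega$ be given by Lemma \ref{lem:decay}. On
each $C_j$ with $j\ge n$, the volume and $|R_{g'}|$ are at most $e^{o(n)}$,
uniformly in $j$ and $T$. Put $U=C_n\cup\dots\cup C_{n+T}\cup Z_n$. By the
Cauchy--Schwarz inequality,
\[
\varepsilon_n:=\int_U(1+|R_{g'}|)\,|\omega|\,dV_{g'}
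\le e^{o(n)}\sum_{j\ge n-1}\theta^{j/2}+C(n)\,\theta^{(n+T)/2},
\]
where $C(n)$ does not depend on $T$. Choose $T=T(n)$ so large that
$\varepsilon_n\to0$.

Choose cutoffs $\chi_1,\chi_2\ge0$ on $M$ with $\chi_1^2+\chi_2^2=1$. We take
them to be fixed functions of $t$ on $C_n$, with $\chi_1=1$ up to
$Y_n\times\{\frac13\}$ and $\chi_1=0$ from $Y_n\times\{\frac23\}$ on. For
$\varphi=|\omega|_{g'}^{1/2}$ we have
\[
Q_{g'}(\chi_1\varphi)=Q_{g'}(\varphi)-Q_{g'}(\chi_2\varphi)
+\int_{C_n}\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)\varphi^2
\le C(\Lambda)\,\varepsilon_n,
\]
since $Q_{g'}(\varphi)\le0$ by Lemma \ref{lem:LeBrun}.

On the support of $\chi_1$ the metric $g'$ is conformal to $g$. Put
$\psi_n=\chi_1|\omega|_g^{1/2}$. Conformal covariance gives
$Q_g(\psi_n)=Q_{g'}(\chi_1\varphi)$ and
$\int\psi_n^4\le\|\omega\|_2^2\le\|\alpha\|_2^2$. Finally,
\[
1\le\int\omega\wedge\alpha\le\sup|\alpha|_g\int_{\supp\alpha}\psi_n^2.\qedhere
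\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necks}]
Since $R\ge0$, the functions of Lemma \ref{lem:null} satisfy
$\int|\nabla\psi_n|^2\to0$ and $\int R\psi_n^2\to0$. As $X$ is connected, a
subsequence converges in $H^1_{\mathrm{loc}}$ to a positive constant. Fatou's
lemma then gives $R\equiv0$ and $|X|<\infty$.

Suppose $\Ric\not\equiv0$. We perturb the metric as in Kazdan \cite{Kazdan}.
Choose a cutoff $\chi\ge0$ with $\chi\Ric\not\equiv0$, and a connected domain
$D$ whose interior contains the supports of $\chi$ and $\alpha$. Let
$g_s=g-s\chi\Ric$. At $s=0$ the first Neumann eigenvalue of $L$ on $D$ is zero
and simple, with constant eigenfunction. Its derivative in $s$ is
\[
\frac1{6|D|}\int_D\chi|\Ric|^2>0.
\]
Outside $D$ the metric is unchanged. So for small $s>0$ there is $c'>0$ with
$Q_{g_s}(\psi)\ge c'\int_D\psi^2$ for all compactly supported $\psi\in H^1(X)$.
But $g_s$ also has regular necks, and this contradicts Lemma \ref{lem:null}.

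Hence $g$ is Ricci-flat. It is not complete, because a complete noncompact
manifold with $\Ric\ge0$ has infinite volume \cite{Yau}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Sharpness}

\begin{lemma}\label{lem:warped}
Let $(X,g)$ be a connected 4-manifold with $R\ge0$. Suppose that outside a
domain it is $Y\times[1,\infty)$ with $Y$ closed, and that $g$ is uniformly
equivalent there to $r^{2a}\gamma+dr^2$ with $a\ge1/2$. Then \eqref{eq:FK} holds
with $p=2/\nu$, where $\nu=1+3\min\{a,1\}$.
\end{lemma}

\begin{proof}
Extend $r$ by $1$ over the compact part. Let $\varphi\in C_c^\infty(\Omega)$ and
$\ell\ge1$. Since $3a>1$, Hardy's inequality in the variable $r$, together with
the Poincar\'e inequality on $\{r\le2\}$, gives
$\int r^{-2}\varphi^2\le C\int|\nabla\varphi|^2$. Hence
\[
\int_{\{r\le\ell\}}\varphi^2\le C\ell^2\int_X|\nabla\varphi|^2.
\]

For $j\ge1$, the metric on $Y\times[j\ell,(j+1)\ell]$ is uniformly equivalent to
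the product $(j\ell)^{2a}\gamma+dr^2$. Cover $(Y,(j\ell)^{2a}\gamma)$, with
bounded multiplicity, by balls of radius $c\,\ell^{\min\{a,1\}}$. For small $c$
these are uniformly bi-Lipschitz to Euclidean balls. Their products with
$[j\ell,(j+1)\ell]$ are cells of volume at least $c'\ell^\nu$ and with
Poincar\'e constant at most $C\ell^2$.

Take $\ell=C'(1+|\Omega|)^{1/\nu}$ with $C'$ large. Then $\varphi$ vanishes on
at least half of each cell, so $\int\varphi^2\le C\ell^2\int|\nabla\varphi|^2$
on each cell. Summing, and using $R\ge0$, gives $\lambda(\Omega)\ge c\ell^{-2}$.
\end{proof}

\begin{example}\label{ex:exponent}
Let $X\cong T^2\times\R^2$ be a tubular neighborhood of a regular fiber of an
elliptic K3 surface. The fiber class is nonzero and has square zero, so $V(X)$
is not negative definite.

Let $g_0$ be the product of a flat $T^2$ with a rotationally symmetric plane of
nonnegative curvature that has a cylindrical end. Let $w\ge0$ be a radial
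function on the plane such that $\Delta w$ is nonnegative, not identically zero,
and compactly supported in $\{R_{g_0}>0\}$. On the end, $w$ is an increasing
linear function of the length parameter. For a large constant $C$ we have
$L_{g_0}(C+w)\ge0$. So $g=(C+w)^2g_0$ is complete and has $R\ge0$.

The end of $g$ has the form $r\gamma+dr^2$ with $\gamma$ flat. By Lemma
\ref{lem:warped}, $g$ satisfies \eqref{eq:FK} with $p=4/5$. Thus the exponent in
Theorem \ref{thm:thick} is optimal. The metric $g$ also has regular necks, so a
class of square zero does not suffice in Theorem \ref{thm:necks}. Chen used a
warped product on the same manifold to show that the quadratic decay constant is
sharp; see \cite[Remark 1.4]{WZ}.
\end{example}

\begin{example}\label{ex:negative}
The admissible manifold $K3\#n\CPb$ contains the open set
$X=(n\CPb)\setminus\{\mathrm{pt}\}$, for which $V(X)$ is negative definite of
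dimension $n$. The construction of Gromov and Lawson \cite{GL} gives $X$ a
complete UPSC metric with a cylindrical end.
\end{example}

\subsection{Proof of Corollary \ref{cor:main}}

Property (1) is \eqref{eq:FK} with $p=0$. By H\"older's inequality, (2) implies
\eqref{eq:FK} with $p=1/2$. By Cheeger's inequality, (3) implies \eqref{eq:FK}
with $p=2(1-q)<4/5$. By Lemma \ref{lem:warped}, (5) with $a>1/2$ also implies
\eqref{eq:FK} with $p<4/5$. Theorem \ref{thm:thick} excludes all of these.

In (5) with $a\le1/2$, put $t=r^{1-a}/(1-a)$. The metric $r^{-2a}g$ is uniformly
equivalent to $\gamma+dt^2$, and its $C^2$ norm grows at most polynomially in
$t$. So the segments $\{j\le t\le j+1\}$ are regular necks, and Theorem
\ref{thm:necks} applies.

In (4), bounded geometry gives a smooth function $\rho$ with
$|\rho-d(o,\cdot)|\le1$ whose derivatives of each positive order are bounded. By
the volume hypothesis, there are integers $k_j\to\infty$ such that the unit
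neighborhoods of the sets $\{k_j\le\rho\le k_j+1\}$ have bounded volume. Each of
these sets is therefore covered by a bounded number of unit balls. By
Cheeger--Gromov compactness, a subsequence of their neighborhoods converges
smoothly, together with the functions $\rho-k_j$.

Choose an interval $[s,s']\subset(0,1)$ of regular values of the limit function.
The bands $\{k_j+s\le\rho\le k_j+s'\}$ then converge smoothly to a compact band
$Y\times[0,1]$. They are regular necks, and Theorem \ref{thm:necks} applies
again. \qed

\end{document}
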